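\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{emf}[thm]{}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Sp}{{\mathcal S}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\aslk}{aslk}

\begin{document}
\title[Affine self-linking numbers and framed concordance]
{Affine self-linking numbers and concordance of framed links in arbitrary oriented $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chernov extended the self-linking number, as a Vassiliev--Goussarov invariant of order one, to framed knots in closed oriented $3$-manifolds without $S^1\times S^2$ summands. We find the necessary and sufficient condition for such affine self-linking numbers to exist, for every homotopy class of links in every oriented $3$-manifold. For a knot $K$ the condition is that $K$ is not homotopic to a knot crossing an embedded sphere exactly once. Our invariants are also invariants of topological framed concordance.

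It follows that the framings of $K$ are pairwise nonconcordant if the condition holds, and that they form exactly two concordance classes if it fails. The invariants have rational values, and we show that in $(S^1\times S^2)\#(S^1\times S^2)$ arbitrarily large denominators are unavoidable.
\end{abstract}

\maketitle

\leftline{\em\Small 2020 Mathematics Subject Classification. Primary: 57K16, 57K10}
\leftline{\em\Small Keywords: framed links, self-linking numbers, concordance, Whitehead graphs}

\section{Introduction}\label{intro}
Manifolds and embeddings are smooth unless we say otherwise. The letter $M$ stands for a connected oriented $3$-manifold. It may be noncompact, it may have boundary, and it may contain nonseparating spheres.

Let $X=X_1\sqcup\dots\sqcup X_n$ be a union of oriented circles. A {\em link\/} is an embedding of $X$ into the interior of $M$, and a {\em knot\/} is a link with $n=1$. A {\em framing\/} is a nowhere zero normal vector field. For a framed link $L$ we write $L'$ for its push-off along the framing. For $k\in\Z^n$ we write $L^k$ for the result of adding $k_i$ positive twists to the framing of the $i$-th component, for all $i$.

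A {\em framed concordance\/} is a proper topological embedding $X\times D^2\times[0,1]\to M\times[0,1]$ whose restrictions to the two ends are tubular neighborhoods of two framed links, parameterized according to their framings. Our obstructions apply to all such embeddings, while the concordances that we construct are smooth.

The classical self-linking number tells the framings of a zero-homologous knot apart. Chernov~\cite{Ch} showed that it has a substitute for all knots in a closed $M$ that has no $S^1\times S^2$ summand. His {\em affine self-linking numbers\/} $\aslk$ and $\wt\aslk$ are invariants of order one that grow linearly when the framing is twisted. He deduced that, in the absence of nonseparating spheres, the number $|K|$ of isotopy classes of framings of a knot $K$ is infinite. This had been stated earlier by Hoste and Przytycki~\cite{HP}.

Later Cahn, Chernov and Sadykov~\cite{CCS} proved, for every oriented $M$, that $|K|=2$ if $K$ crosses an embedded sphere exactly once and that $|K|=\infty$ otherwise. Bakshi, Ibarra, Montoya-Vega, Przytycki and Weeks~\cite{BIMPW} extended this to links. Both papers apply a theorem of McCullough~\cite{McC} to a diffeomorphism of the link exterior. This method does not produce an invariant, and it does not apply to concordances.

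Invariants of order one in $3$-manifolds were studied by Kalfagianni~\cite{Kal} and by Kirk and Livingston~\cite{KL1,KL2}. Schneiderman~\cite{Sch} defined relative self-linking numbers that count double points by double cosets in $\pi_1(M)$. He showed that they are concordance invariants, up to an indeterminacy that comes from spheres and tori. When $M$ contains nonseparating spheres, the question is whether a twist of the framing survives such an indeterminacy.

We answer this question for all links in all $M$. Theorem~\ref{main} says that the only obstructions to the existence of an affine self-linking number are spheres that meet some link of the given homotopy class in one or two points. As a consequence, Theorem~\ref{knots} gives the number of framings of every knot up to concordance.

The proof has three parts. First we get invariants from suitable functions on pairs of lifts of the link to the universal cover. This is a weighted version of the counts in~\cite{Sch} and of the affine linking numbers of Chernov and Rudyak~\cite{CR}. Tori are handled by a short growth argument, which replaces the use of the characteristic submanifold in~\cite{Ch}. Next we simplify a system of spheres until its Whitehead graph has no small cuts. The removal of cut vertices goes back to Whitehead~\cite{Wh}, and our form of it is close to the unfolding of Wilton~\cite{Wil}. Finally we solve a linear system on the cycles of the Whitehead graph. Its homogeneous equations are those of Kim and Oum~\cite{KO}, who seek nonnegative solutions in connection with the Tiling Conjecture of Kim and Wilton~\cite{KW}. We allow both signs, but prescribe the total on every edge.

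\section{Main results}

Let $\CC$ be a free homotopy class of maps $X\to M$. We regard it as a path component of the space of continuous maps.

\begin{defin}[affine self-linking numbers]
Let $\varphi$ be an isotopy invariant of framed links in $\CC$ with values in an Abelian group. Its {\em jump\/} at a singular framed link with one transverse double point is its value on the positive resolution minus its value on the negative one. The invariant has {\em order $\le1$\/} if jumps are not affected by crossing changes elsewhere on the singular link.

An {\em affine self-linking number of slope\/} $c\in\Q^n$ on $\CC$ is a $\Q$-valued invariant $\varphi$ of order $\le 1$ such that
\[
\varphi(L^k)=\varphi(L)+c\cdot k\qquad\text{for all $L$ in $\CC$ and all $k\in\Z^n$.}
\]
\end{defin}

Let $\ee_1,\dots,\ee_n$ be the standard basis of $\Z^n$. Recall that a positive passage through the double point of a small kink on the $i$-th component turns $L$ into $L^{2\ee_i}$.

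\begin{defin}[of the group $\Lambda(\CC)$]
The subgroup $\Lambda(\CC)\subset\Z^n$ is generated by the following vectors:
\begin{description}
\item[a] $\ee_i$, whenever some link in $\CC$ meets an embedded sphere transversely in exactly one point, and this point is on the $i$-th component;
\item[b] $\ee_i-\ee_j$, whenever some link in $\CC$ meets an embedded sphere transversely in exactly two points, and these are on the $i$-th and $j$-th components.
\end{description}
\end{defin}

The quotient of $\Z^n$ by any subgroup generated by vectors of these two forms is torsion free. If all spheres in $M$ separate, then $\Lambda(\CC)=0$.

\begin{thm}\label{main}
Let $M$ be any oriented $3$-manifold, let $\CC$ be a homotopy class of $n$-component links in $M$, and let $c\in\Q^n$. An affine self-linking number of slope $c$ exists on $\CC$ if and only if $c$ is orthogonal to $\Lambda(\CC)$. In that case there is one with the following properties:
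\begin{description}
\item[1] it is an invariant of framed concordance;
\item[2] its jump is $2c_i$ at every double point of the $i$-th component that cuts off a contractible loop;
\item[3] if $M$ is compact, then its values lie in $\frac1N\Z$ for some integer $N>0$.
\end{description}
\end{thm}

Theorem~\ref{main} is proved in Section~\ref{proofmain}. It is compared with the invariants of~\cite{Ch} in Remark~\ref{compare}. The next two Theorems describe the changes of framing that cannot be detected.

\begin{thm}\label{links}
For $k\in\Z^n$ the following are equivalent:
\begin{description}
\item[1] $k\in2\Lambda(\CC)$;
\item[2] $L$ and $L^k$ are isotopic for some framed link $L$ in $\CC$;
\item[3] $L$ and $L^k$ are framed concordant for some $L$ in $\CC$;
\item[4] for some (equivalently, for every) $L$ in $\CC$, no invariant of order $\le1$ with values in an Abelian group distinguishes $L$ from $L^k$.
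\end{description}
In {\bf 2} the same link $L$ can be used for all $k\in2\Lambda(\CC)$.
\end{thm}

\begin{thm}\label{knots}
Let $K$ be a framed knot in any oriented $3$-manifold.
\begin{description}
\item[1] Suppose that $K$ is not homotopic to a knot that crosses an embedded sphere transversely exactly once. Then its homotopy class has an affine self-linking number of slope one, and the framed knots $K^i$, $i\in\Z$, are pairwise not framed concordant, even topologically.
\item[2] Otherwise every affine self-linking number on this class has slope zero, and $K^i$ is framed concordant to $K^j$ if and only if $i-j$ is even. This holds both smoothly and topologically.
\end{description}
\end{thm}

The proofs of Theorems~\ref{links} and~\ref{knots} are in Section~\ref{proofframings}.

The invariants of~\cite{Ch} have slope one and integer values, and one might hope for the same in general. One might also hope that statement {\bf 3} of Theorem~\ref{links} holds for every link in $\CC$, as it does for knots. Both hopes are false.

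\begin{thm}\label{examples}\
\begin{description}
\item[1] Let $M=(S^1\times S^2)\#(S^1\times S^2)$, with $\pi_1(M)$ free on $a,t$, and let $\CC$ be the class of $at^pa^{-1}t^{-1}$, $p\ge2$. Then $\CC$ has affine self-linking numbers of slope one, and each of them has a jump equal to $2/p$. For $p\geq3$ none of them is integer valued.
\item[2] There is a framed two-component link $L\subset S^1\times S^2$ whose class $\CC$ has $\Lambda(\CC)\ne0$, but which is not framed concordant to $L^k$ for any $k\neq0$.
\end{description}
\end{thm}

This is proved in Section~\ref{proofexamples}. We do not determine the least possible $N$ in Theorem~\ref{main}, nor the exact set of $k$ realized by self-concordances of a given link with $n\ge2$.

\section{Some results needed for the proof of Theorem~\ref{main}}

\subsection{Twisting along a sphere}
The following is the well-known light bulb trick, see~\cite{HP,BIMPW}.

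\begin{lem}\label{bulb}
Suppose that a framed link $L$ meets an embedded sphere $S$ transversely in one point, on the $i$-th component. Then $L$ is isotopic to $L^{2\ee_i}$. If it meets $S$ transversely in two points, on the $i$-th and $j$-th components, then it is isotopic to $L^{2\ee_i-2\ee_j}$.
\end{lem}

\begin{proof}
Choose a collar $S\times[0,1]$ that meets $L$ in the segments over one or both poles. Rotate $S\times\{t\}$ about the polar axis through the angle $4\pi t$. This diffeomorphism is isotopic to the identity, since $\pi_1(SO(3))=\Z/2$. It fixes $L$, and it adds two twists of opposite signs at the two poles.
\end{proof}

\subsection{Weights}
Put $G=\pi_1(M)$ and let $\wt M$ be the universal cover. A {\em lift\/} of a map $K\in\CC$ is a connected component of the pull-back of $\wt M\to M$ by $K$. It is a line or a circle, mapped properly to $\wt M$. Fix a framed link $L_0$ in $\CC$, and let $\gamma_i\in G$ represent its $i$-th component. The lifts of $L_0$ form the $G$-set
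\[
\LL=\LL_1\sqcup\dots\sqcup\LL_n,\qquad \LL_i=G/\langle\gamma_i\rangle .
\]
For $s\in H_2(\wt M)$ and $\ell\in\LL$ the intersection number $s\cdot\ell$ is defined. For a given $s$ it vanishes for all but finitely many $\ell$.

A path in $\CC$ identifies the lifts of its two ends. This identification respects the action of $G$ and the numbers $s\cdot\ell$. In particular $\pi_1(\CC,L_0)$ acts on $\LL$, and we call this action the {\em monodromy}. The group $\pi_1(\CC,L_0)$ is generated by loops that move only one component. If a loop moves the $i$-th component, then the base point of $X_i$ describes an element of the centralizer $Z(\gamma_i)$, the {\em trace\/} of the loop. The loop acts on $\LL_i$ as right multiplication by its trace, and it acts trivially on the other $\LL_j$.

\begin{defin}
A {\em weight\/} is a symmetric function $w:\LL\times\LL\to\Q$ that is invariant under the diagonal actions of $G$ and of the monodromy. Its {\em slope\/} is the vector $c$ with $c_i=w(\ell,\ell)$ for $\ell\in\LL_i$. It is {\em balanced\/} if
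\begin{equation}\label{balance}
\sum_{\ell\in\LL}(s\cdot\ell)\,w(\ell,m)=0\qquad\text{for all }s\in H_2(\wt M),\ m\in\LL .
\end{equation}
It is {\em diagonal on\/} $\LL_i$ if $w(\ell,m)=0$ whenever $\ell\in\LL_i$ and $m\neq\ell$.
\end{defin}

By invariance under the monodromy, a weight is canonically defined on pairs of lifts of every $K\in\CC$.

\begin{prop}\label{integrate}
Let $w$ be a balanced weight of slope $c$. Suppose that, for every $i$, either $Z(\gamma_i)/\langle\gamma_i\rangle$ is finite or $w$ is diagonal on $\LL_i$. Then there is an affine self-linking number $\varphi$ of slope $c$ that is invariant under framed concordance and takes values in the group generated by the values of $w$. Its jump at a double point is $2w(\ell,m)$, where $\ell$ and $m$ are the lifts containing the two branches over this point.
\end{prop}

\begin{proof}
Let $\alpha$ be a path in $\CC$ between framed links $L$ and $J$. Let $\alpha'$ be the path from $L'$ to $J'$ that undoes the push-off, follows $\alpha$, and pushes off again. Let $f,f':X\times[0,1]\to M\times[0,1]$ be the tracks of these paths, perturbed rel boundary to be transverse. The lifts of the annuli of $f$ and of $f'$ are indexed by the lifts of $L$. So every intersection point of $f$ and $f'$ has a label $(\ell,m)$, defined up to the diagonal action of $G$. Put
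\[
\Delta(\alpha)=\sum_{f\cap f'}\pm\, w(\ell,m).
\]
The signs are the intersection signs, normalized so that for $M=S^3$ and $w\equiv1$ we get the increment of the linking number of a link with its push-off.

Labels are constant along the curves of intersection of generic homotopies. Hence the sum does not change when $f$ and $f'$ are deformed rel boundary, and $\Delta$ has the following properties.
\begin{description}
\item[a] It depends only on the homotopy class of the path, and it is additive under composition of paths.
\item[b] It equals $c\cdot k$ on the constant path from $L$ to $L^k$.
\item[c] It equals $w(\ell,m)+w(m,\ell)$ on a positive passage through a double point.
\item[d] It vanishes on framed isotopies, and on the projection to $M$ of a framed concordance. Indeed, the core of the concordance and its push-off are disjoint, and they are homotopic rel boundary to $f$ and $f'$.
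\end{description}

Suppose that $\Delta$ vanishes on $\pi_1(\CC,L_0)$. Then we can put $\varphi(L)=\Delta(\alpha)$ for any path $\alpha$ from $L_0$ to $L$. The jump $2w(\ell,m)$ is not affected by other crossing changes, so $\varphi$ has all the required properties.

It remains to show that $\Delta(\alpha)=0$ for a loop $\alpha$ that moves only the $i$-th component. Let $g$ be its trace. The path $(\alpha,\alpha')$ in $\CC\times\CC$ is homotopic to the path that first moves $L_0$ with $L_0'$ at rest, and then moves $L'_0$ with $L_0$ at rest. We compute $\Delta$ along these two legs.

{\em Suppose that a nonzero power of $g$ lies in $\langle\gamma_i\rangle$.} The rotation of $X_i$ is a framed isotopy with trace $\gamma_i$. Since $\Delta$ is a homomorphism to $\Q$, we may replace $\alpha$ by a power of it times a power of the rotation. So we may assume that $\alpha$ fixes the base point of $X_i$. Cut the torus swept by $\alpha$ along its two coordinate circles. The resulting square lifts to a cycle $s$ in $\wt M$, attached to a lift $m\in\LL_i$. The monodromy of $\alpha$ is trivial, and each leg contributes $\pm\sum_\ell(s\cdot\ell)w(\ell,m)$. This is zero by~\eqref{balance}.

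{\em Suppose that no nonzero power of $g$ lies in $\langle\gamma_i\rangle$.} Then $w$ is diagonal on $\LL_i$. Let $K$ and $K'$ be the preferred closed lifts of the $i$-th components of $L_0$ and $L_0'$ to $\widehat M=\wt M/\langle\gamma_i\rangle$. The intersection points with a label $(\ell,\ell)$, $\ell\in\LL_i$, correspond bijectively to the intersections of the lifted homotopies of $K$ and $K'$ in $\widehat M$.

The element $g$ gives a deck transformation $\zeta$ of $\widehat M$ of infinite order. The lifts of $\alpha$ and $\alpha'$ sweep compact annuli $A$ and $A'$, from $K$ to $\zeta K$ and from $K'$ to $\zeta K'$. Computing $\Delta(\alpha^r)$ along the two legs, we get
\[
r\Delta(\alpha)=\pm c_i\sum_{j=0}^{r-1}(\zeta^jA)\cdot K'\ \pm\ c_i\sum_{j=0}^{r-1}(\zeta^{j-r}A')\cdot K .
\]
Only finitely many translates of $A\cup A'$ under the powers of $\zeta$ meet $K\cup K'$. So the right side is bounded as $r\to\infty$, and $\Delta(\alpha)=0$.
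\end{proof}

\subsection{Sphere systems and Whitehead graphs}\label{systems}
Here $M$ is compact. A {\em sphere system\/} $\Sp$ is a finite set of disjoint spheres embedded in the interior of $M$. Parallel and inessential spheres are allowed. The system is {\em complete\/} if the lifts of its spheres generate $H_2(\wt M)=\pi_2(M)$. Complete systems exist in every compact oriented $3$-manifold~\cite[Proposition 3.12]{Hat}.

Let $T$ be the tree dual to the preimage of $\Sp$ in $\wt M$. The group $G$ acts on $T$ without inversions and with trivial edge stabilizers. We call $i$, and the lifts in $\LL_i$, {\em elliptic\/} if $\gamma_i$ fixes a vertex of $T$, and {\em hyperbolic\/} otherwise. A hyperbolic lift has an oriented axis in $T$, namely that of the corresponding conjugate of $\gamma_i$. Different lifts may share an axis. For hyperbolic $i$ the group $Z(\gamma_i)$ acts faithfully by translations on the axis of $\gamma_i$, so $Z(\gamma_i)/\langle\gamma_i\rangle$ is finite.

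An elliptic component can be homotoped off $\Sp$. A hyperbolic one can be homotoped so that its lifts cross just the spheres along their axes, once each. By general position we get a link in $\CC$, which we call {\em taut\/} with respect to $\Sp$. If $\wt S$ is a lift of $S\in\Sp$, then $\wt S\cdot\ell=\pm1$ when $\ell$ is hyperbolic and its axis contains the edge dual to $\wt S$. Otherwise $\wt S\cdot\ell=0$. Thus a taut link meets $S$ in
\[
\deg S=\sum_{\ell\in\LL}|\wt S\cdot\ell|
\]
points, and the terms with $\ell\in\LL_i$ count the points on the $i$-th component. These numbers depend only on $S$ and $\CC$. Let $\Lambda(\Sp)\subset\Lambda(\CC)$ be the subgroup generated by the vectors $\ee_i$ and $\ee_i-\ee_j$ that come from the spheres of $\Sp$ of degree one and two.

\begin{rem}\label{compare}
Let $n=1$, let $M$ be closed without nonseparating spheres, and let $\Sp$ give its prime decomposition. If the knot is hyperbolic, then the weight $w\equiv1$ is balanced, and Proposition~\ref{integrate} gives the invariant $\aslk$ of~\cite{Ch}. If the knot is elliptic, then the diagonal weight of slope one is balanced. It gives an integer valued variant of $\wt\aslk$. This variant jumps by two when the loops at the double point are powers of the class of the knot, whereas $\wt\aslk$ jumps only when one of them is contractible.
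\end{rem}

\begin{emf}{\em The Whitehead graph.\/}
The vertices of the graph $W$ are the pairs $x=(v,e)$, where $e$ is an edge of $T$ and $v$ is an end of $e$. Such an $x$ is a boundary sphere $\wt S_x$ of the piece of $\wt M$ corresponding to $v$, and we give it the boundary orientation. Its image in $\Sp$ is denoted by $S_x$.

The edges of $W$ are the pairs $a=(v,\ell)$, where $\ell$ is a hyperbolic lift and $v$ is on its axis. The edge $a$ goes from the vertex $(v,e)$ through which the axis enters $v$ to the vertex through which it leaves. The incidence number of $a$ with either end $x$ is $\epsilon(x,a)=\wt S_x\cdot\ell$. Given $c\in\Q^n$, we put $c(a)=c_i$ for $\ell\in\LL_i$.

Let $E(x)$ be the set of edges at $x$, so that $|E(x)|=\deg S_x$. If $x=(v,e)$ and $u$ is the other end of $e$, we put $x^*=(u,e)$. The bijection $\tau_x:E(x)\to E(x^*)$, $(v,\ell)\mapsto(u,\ell)$, has inverse $\tau_{x^*}$. It preserves $c$ and reverses incidence numbers.

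The group $G$ acts freely on $W$, with $q=2|\Sp|$ orbits of vertices. The fundamental group of a compact $3$-manifold is residually finite, by~\cite{Hem} and geometrization; see~\cite{AFW}. Since $W$ is locally finite, there is a normal subgroup $H\subset G$ of finite index, no nontrivial element of which moves a vertex of $W$ by a distance $\le q$. Put $\ol W=W/H$. This is a finite graph without loops, on which $G/H$ acts freely. The notation $\epsilon$, $c$, $E(x)$, $S_x$, $x^*$, $\tau_x$ descends to $\ol W$.

For sets $U,V$ of vertices of $\ol W$, let $[U,V]$ be the number of edges between $U$ and $V$. Let $\delta U$ be the set of edges with exactly one end in $U$. We call $U$ {\em small\/} if it spans a connected subgraph and its translates under $G/H$ are pairwise disjoint.
\end{emf}

\begin{lem}\label{tubing}
Let $V$ be small. Then there is an embedded sphere $S_V$, disjoint from $\Sp$, such that $\deg S_V=|\delta V|$ and the contribution of each link component to this degree is the number of its edges in $\delta V$.

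If $V=U\sqcup\{x\}$ with $U\neq\emptyset$, then there is also such a sphere $S_U$, disjoint from $S_V$, and suitable lifts satisfy $[\wt S_x]=[\wt S_V]-[\wt S_U]$ in $H_2(\wt M)$.
\end{lem}

\begin{proof}
The vertices of $V$ lie in different orbits, so $|V|\le q$. Lift a spanning tree of $V$ to $W$. By the choice of $H$, every edge between two vertices of $V$ lifts to an edge between the lifted vertices. So we may regard $V$ as a set of boundary spheres of one piece $\wt P$ of $\wt M$. They project to distinct boundary spheres of the corresponding piece $P$ of $M$ cut along $\Sp$.

Connect these spheres by $|V|-1$ arcs in $\wt P$. By general position the projections of the arcs to $P$ are disjoint and embedded. Let $S_V$ be the frontier in $P$ of a regular neighborhood of the projected spheres and arcs. It is a sphere, and it has a lift homologous to $\sum_{y\in V}\wt S_y$. The intersection number of this class with $\ell$ is $\pm1$ if $\ell$ gives an edge of $\delta V$, and it is zero otherwise.

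For the second statement, first connect the spheres of $U$ and build $S_U$. Then add an arc to $x$ and take a larger neighborhood.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

If an affine self-linking number of slope $c$ exists, then $c$ is orthogonal to $\Lambda(\CC)$ by Lemma~\ref{bulb}. The converse rests on the following Theorem.

\begin{thm}\label{technical}
Let $M$ be compact. There is a complete sphere system $\Sp$ with the following property. Every $c\in\Q^n$ orthogonal to $\Lambda(\Sp)$ is the slope of a balanced weight that has bounded denominators and is diagonal on $\LL_i$ for all elliptic $i$.
\end{thm}

Assume this for the moment. For compact $M$, Theorem~\ref{main} follows from Proposition~\ref{integrate}, because $\Lambda(\Sp)\subset\Lambda(\CC)$. Property {\bf 2} holds because the two branches at a double point with a contractible loop belong to the same lift. We also see that every $c$ orthogonal to $\Lambda(\Sp)$ is orthogonal to $\Lambda(\CC)$. Both subgroups have torsion free quotients, so
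\begin{equation}\label{equal}
\Lambda(\Sp)=\Lambda(\CC).
\end{equation}

For noncompact $M$, exhaust its interior by compact connected submanifolds $M_1\subset M_2\subset\cdots$ that contain $L_0$ in their interiors. Let $\CC_j$ be the class of $L_0$ in $M_j$. Then $\Lambda(\CC_j)\subset\Lambda(\CC)$, so we get invariants $\varphi_j$ of slope $c$ on $\CC_j$. For every framed link $L$ in $\CC$, the number $\varphi_j(L)$ is defined for all large $j$.

Consider the space of rational sequences modulo those that are eventually zero. Choose a $\Q$-linear functional on it that takes the value $1$ on $(1,1,\dots)$. Let $\varphi(L)$ be its value on $(\varphi_j(L))_j$. Each instance of a required property of $\varphi$ is a linear equation among finitely many values, and it holds for $\varphi_j$ when $j$ is large. Hence it holds for $\varphi$.

The rest of this section proves Theorem~\ref{technical}.

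\subsection{The choice of the sphere system}
Among the subgroups $\Lambda(\Sp)$ of complete systems choose one that is maximal under inclusion. Among the complete systems with this subgroup choose $\Sp$ that minimizes
\begin{equation}\label{complexity}
\sum_{S\in\Sp}3^{\deg S}.
\end{equation}
Let $\ol W$ be the graph of Section~\ref{systems} for this $\Sp$, and let $c$ be orthogonal to $\Lambda(\Sp)$.

\begin{defin}
Let $\theta\in\{0,1\}$. A {\em cut of type $\theta$\/} at a vertex $x$ is a partition of the vertices of the component of $x$ in $\ol W$ into $\{x\}$ and two {\em sides\/} $U,U'$ such that
\[
[U,U']=\theta,\qquad [x,U]>\theta,\qquad [x,U']>\theta .
\]
For $\theta=1$ the edge between the two sides is called {\em exceptional}.
\end{defin}

A cut of type $0$ at $x$ exists exactly when $x$ is a cut vertex of its component.

\begin{lem}\label{nocuts}
The graph $\ol W$ has no cuts of type $0$ or $1$.
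\end{lem}

\begin{proof}
Suppose that it has. Choose a cut $(x,U,U')$ with the least $\theta$, and then with the least $|U|$. Let $Y$ be the component of $x$. Every nonempty proper set $Z$ of vertices of $Y$ satisfies
\begin{equation}\label{big}
|\delta Z|>\theta .
\end{equation}
For $\theta=0$ this holds because $Y$ is connected. For $\theta=1$ the graph $Y$ has at least three vertices and no cut vertex, so it has no bridge.

{\em We show that $U\cup\{x\}$ is small.} It is connected, since a component that misses $x$ would violate~\eqref{big}. Let $(y,V,V')$ be the image of $(x,U,U')$ under a nontrivial element of $G/H$. Then $y\ne x$, and we may assume that $y\in Y$. Let $U_0$ be the side of the first cut that does not contain $y$. Let $V_0$ be the side of the second cut that does not contain $x$. Put $Z=U_0\cap V_0$.

Every edge of $\delta Z$ is exceptional for one of the two cuts. For instance, an edge from $Z$ to $x$ joins the two sides of the second cut. By~\eqref{big}, either $Z$ is empty, or $\theta=1$ and $\delta Z$ consists of the two exceptional edges, which are then distinct.

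We claim that in both cases $U_0\setminus Z$ is a side of a cut of type $\theta$ at $x$. Assume that $Z\neq\emptyset$, and move $Z$ from $U_0$ to the other side. One edge of $\delta Z$ is the exceptional edge of the first cut. The other edge ends at $x$ or in $U_0\setminus Z$. If it ended at $x$, we would obtain a cut of type $0$, contrary to the choice of $\theta$. So it ends in $U_0\setminus Z$, and we obtain a cut of type $1$. In the same way $V_0\setminus Z$ is a side of a cut of type $\theta$ at $y$.

If $y\in U$, then $U_0=U'$ and $V_0\setminus Z\subset U\setminus\{y\}$. This contradicts the minimality of $|U|$. So $y\notin U$, and likewise $x\notin V$. Hence $U_0=U$ and $V_0=V$, and minimality gives $Z=\emptyset$. Thus $U\cup\{x\}$ is disjoint from $V\cup\{y\}$, and it is small.

Now replace $S_x$ in $\Sp$ by the spheres $S_U$ and $S_{U\cup\{x\}}$ of Lemma~\ref{tubing}. The new system is complete. The new spheres have degrees $[x,U]+\theta$ and $[x,U']+\theta$, and both are less than $\deg S_x=[x,U]+[x,U']$. So~\eqref{complexity} decreases.

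The group $\Lambda(\Sp)$ does not decrease. Indeed $\deg S_x\ge2$, and $S_x$ contributes to this group only if $\deg S_x=2$. In that case $\theta=0$, and the vector $\ee_i-\ee_j$ is replaced by $\ee_i$ and $\ee_j$. This contradicts the choice of $\Sp$.
\end{proof}

Thus every component of $\ol W$ is a single vertex, a single edge, or a graph with no bridges and no cut vertices. If an edge $a$ is a whole component, then its ends are spheres of degree one, and therefore $c(a)=0$.

\begin{lem}\label{series}
Let $Y$ be a component of $\ol W$ without bridges. If the removal of two edges $a,a'$ disconnects $Y$, then $c(a)=c(a')$.
\end{lem}

\begin{proof}
Otherwise choose a smallest vertex set $U\subset Y$ such that $\delta U$ consists of two edges $a,a'$ with $c(a)\ne c(a')$. Then $U$ contains at most half of the vertices of $Y$. It is connected because $Y$ has no bridges.

Suppose that $V=gU$ meets $U$ for some $g\ne1$ in $G/H$. If $V=U$, then $g$ fixes $a$, because it preserves $c$. This is impossible, since the action is free. So the four sets $U\cap V$, $U\setminus V$, $V\setminus U$, $Y\setminus(U\cup V)$ are nonempty. Each has at least two boundary edges, and the four numbers add up to $2|\delta U\cup\delta V|\le8$. So each has exactly two. Hence exactly one edge $h$ joins $U\cap V$ to $U\setminus V$, and the boundaries of these two sets are $\{a,h\}$ and $\{a',h\}$ in some order. One of them contradicts the minimality of $U$.

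Thus $U$ is small. The sphere $S_U$ of Lemma~\ref{tubing} has degree two, and its vector $\ee_i-\ee_j$ is not orthogonal to $c$. Adding it to $\Sp$ enlarges $\Lambda(\Sp)$, which is a contradiction.
\end{proof}

\subsection{A rational combination of cycles}
A {\em cycle\/} is a subgraph homeomorphic to a circle. Two parallel edges form a cycle.

\begin{lem}\label{cycles}
There are rational numbers $\mu_z$, indexed by the cycles $z$ of $\ol W$, such that
\begin{equation}\label{system}
\sum_{z\ni a}\mu_z=c(a),\qquad\qquad \sum_{z\ni j,\,k}\mu_z=\sum_{z\ni\tau_xj,\,\tau_xk}\mu_z
\end{equation}
for all edges $a$, all vertices $x$, and all distinct $j,k\in E(x)$.
\end{lem}

\begin{proof}
{\bf Step 1: the dual problem.} Suppose that we are given a rational number $\nu_a$ for each edge $a$, and a rational number $d_x(j,k)$ for each vertex $x$ and each unordered pair of distinct $j,k\in E(x)$. Suppose that
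\begin{equation}\label{odd}
d_{x^*}(\tau_xj,\tau_xk)=-d_x(j,k).
\end{equation}
The {\em cost\/} of a cycle or of a simple path is the sum of the $\nu_a$ over its edges and of the $d_x(j,k)$ over its turns. A linear dependence among the equations~\eqref{system}, with the unknowns moved to the left, amounts to such numbers for which every cycle has cost zero. So it suffices to prove that
\begin{equation}\label{goal}
\sum_ac(a)\nu_a=0
\end{equation}
whenever every cycle has cost zero.

{\bf Step 2: the numbers $\lambda(x,a)$.} Let $a\in E(x)$. If $|E(x)|=1$, put $\lambda(x,a)=0$. If $E(x)=\{a,j\}$, put $\lambda(x,a)=\frac12d_x(a,j)$. If $|E(x)|\ge3$, then for distinct $j,k\in E(x)\setminus\{a\}$ put
\[
\rho_{x,a}(j,k)=\tfrac12\bigl(d_x(a,j)+d_x(a,k)-d_x(j,k)\bigr).
\]
Write $\{\rho_{x,a}\ge t\}$ for the graph with vertex set $E(x)\setminus\{a\}$ in which $j$ and $k$ are adjacent when $\rho_{x,a}(j,k)\ge t$. Define $\{\rho_{x,a}\le t\}$ similarly. Put
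\begin{gather*}
\lambda^+(x,a)=\max\bigl\{t:\{\rho_{x,a}\ge t\}\text{ is connected}\bigr\},\\
\lambda^-(x,a)=\min\bigl\{t:\{\rho_{x,a}\le t\}\text{ is connected}\bigr\},
\end{gather*}
and let $\lambda(x,a)$ be the average of these two numbers.

In all cases~\eqref{odd} gives $\lambda(x^*,\tau_xa)=-\lambda(x,a)$. Since $c(\tau_xa)=c(a)$, the sum in~\eqref{goal} is equal to
\[
\sum_ac(a)\hat\nu_a,\qquad\text{where }\hat\nu_a=\nu_a+\sum_{x\text{ an end of }a}\lambda(x,a).
\]
The components of $\ol W$ that are single edges contribute nothing.

Let $Y$ be a component with edges and without bridges. For an edge $a$ of $Y$, let $\sigma$ consist of $a$ and of the bridges of $Y\setminus a$. These sets $\sigma$ are the usual {\em series classes}, and they partition the edges of $Y$. The components of $Y\setminus\sigma$ have no bridges, and the edges of $\sigma$ join them in a ring. We call these components the {\em beads\/} of $\sigma$. By Lemma~\ref{series}, $c$ is constant on $\sigma$. So it suffices to prove that
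\begin{equation}\label{goal2}
\sum_{a\in\sigma}\hat\nu_a=0\qquad\text{for every series class }\sigma.
\end{equation}

{\bf Step 3: the beads.} Suppose that the ring enters a bead $B$ along $a\in\sigma$ at the vertex $x$, and leaves it along $a'\in\sigma$ at the vertex $y$. If $|\sigma|=1$, then $a=a'$. If $B$ is a single vertex, put $\kappa(B)=d_x(a,a')$.

Suppose that $B$ has more than one vertex. Then $x\ne y$, because $Y$ has neither loops nor cut vertices. Moreover $B$ has no cut vertex. Indeed, let $u$ be one. Every component of $B\setminus u$ contains $x$ or $y$, since $u$ is not a cut vertex of $Y$. So there are two components, and each is joined to $u$ by at least two edges, since $B$ has no bridges. The component containing $x$ is then a side of a cut of type $1$ at $u$, with exceptional edge $a$. This contradicts Lemma~\ref{nocuts}.

For a simple path $P$ from $x$ to $y$ in $B$, with first edge $j$ and last edge $j'$, put
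\[
\kappa(B)=d_x(a,j)+\operatorname{cost}(P)+d_y(a',j').
\]
This does not depend on $P$, since all such paths can be completed to cycles by the same route around the ring. A cycle around the ring gives
\[
\sum_{a\in\sigma}\nu_a+\sum_B\kappa(B)=0 .
\]
So~\eqref{goal2} will follow from the identity
\begin{equation}\label{bead}
\kappa(B)=\lambda(x,a)+\lambda(y,a').
\end{equation}
It holds by definition if $B$ is a single vertex.

{\bf Step 4: proof of~\eqref{bead} for the other beads.} Call two paths $P_1,P_2$ from $x$ to $y$ in $B$ a {\em good pair\/} if together they form a cycle. Good pairs exist, because $B$ has no bridges and no cut vertices. Let $j,k$ be the first edges of a good pair, and let $j',k'$ be its last edges. Add the expressions for $\kappa(B)$ given by $P_1$ and $P_2$, and subtract the cost of $P_1\cup P_2$. We get
\begin{equation}\label{theta}
\kappa(B)=\rho_{x,a}(j,k)+\rho_{y,a'}(j',k').
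\end{equation}

We will reroute good pairs as follows. Let $h$ be an edge of $B$ at $x$ other than $j$ and $k$. Since $B\setminus x$ is connected, there is a simple path $R$ from $x$ that starts with $h$ and meets $P_1\cup P_2$ only at its two distinct ends. If $R$ ends at an interior vertex of $P_1$ or $P_2$, then it can replace the initial segment of that path. If $R$ ends at $y$, then it can replace either path. In both cases we get a good pair. The same can be done at $y$.

Split $E(y)\setminus\{a'\}$ into two nonempty sets $J_1$ and $J_2$. Call $\{j,k\}\subset E(x)\setminus\{a\}$ {\em linked\/} if it is the set of first edges of a good pair with one last edge in $J_1$ and the other in $J_2$. Rerouting has two consequences.
\begin{description}
\item[a] Linked sets exist. If both last edges of a good pair lie in $J_1$, say, we reroute at $y$ along an edge of $J_2$.
\item[b] If $\{j,k\}$ is linked and $h$ is a third element of $E(x)\setminus\{a\}$, then $\{h,j\}$ or $\{h,k\}$ is linked. Here we reroute at $x$. If $R$ ends at $y$, we let it replace the path whose last edge is in the same $J_i$ as its own.
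\end{description}

Put $t=\lambda^+(x,a)$. Choose a linked set $\{j,k\}$ whose elements are as close as possible in the connected graph $\{\rho_{x,a}\ge t\}$. They are adjacent, for otherwise we could apply {\bf b} to an interior vertex $h$ of a shortest path. By~\eqref{theta}, the graph $\{\rho_{y,a'}\le\kappa(B)-t\}$ has an edge between $J_1$ and $J_2$. The splitting was arbitrary, so this graph is connected. Therefore
\[
\lambda^+(x,a)+\lambda^-(y,a')\le\kappa(B).
\]
Exchanging the roles of $x$ and $y$ gives $\lambda^-(x,a)+\lambda^+(y,a')\le\kappa(B)$. The average of these inequalities is $\lambda(x,a)+\lambda(y,a')\le\kappa(B)$. Changing the signs of all costs gives the opposite inequality. This proves~\eqref{bead}, and hence the Lemma.
\end{proof}

\subsection{Construction of the weight}
Let $Q=H^1(\ol W;\Z)$. This is the Abelian group generated by the edges of $\ol W$ subject to the relations $r_x=\sum_{a\in E(x)}\epsilon(x,a)\,a=0$.

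Put $Q_x=\Z[E(x)]/\langle r_x\rangle$. The natural map $Q_x\to Q$ has a left inverse $p_x$. This is clear if $x$ is isolated. Otherwise let $Y$ be the component of $x$. The graph $Y\setminus x$ is connected, and $p_x$ is the restriction of cohomology classes to the union of $E(x)$ with a spanning tree of $Y\setminus x$. We regard $Q_x$ as a subgroup of $Q$. Since $\tau_xr_x=-r_{x^*}$, the map $\tau_x$ induces an isomorphism $Q_x\to Q_{x^*}$.

Orient the cycles of $\ol W$ arbitrarily and define a symmetric bilinear form on $Q$ by
\[
b(\xi,\eta)=\sum_z\mu_z\,\xi(z)\,\eta(z),
\]
with $\mu_z$ as in Lemma~\ref{cycles}. It has bounded denominators, and $b(a,a)=c(a)$. For distinct $j,k\in E(x)$ we have
\[
b(j,k)=-\epsilon(x,j)\,\epsilon(x,k)\sum_{z\ni j,k}\mu_z .
\]
So~\eqref{system} shows that $\tau_x:Q_x\to Q_{x^*}$ is an isometry.

We now spread $b$ over the tree $T$. For a vertex $x$ of $W$, the symbols $Q_x$, $p_x$, $\tau_x$ will refer to its image in $\ol W$. For a hyperbolic lift $\ell$ and a vertex $v$ of $T$ we define $\ell_v\in Q$. If $v$ is on the axis of $\ell$, then $\ell_v$ is the class of the edge $(v,\ell)$. Otherwise let $e$ be the edge from $v$ towards the axis, let $u$ be its other end, and put inductively
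\begin{equation}\label{spread}
\ell_v=\tau_xp_x\ell_u,\qquad x=(u,e).
\end{equation}

Formula~\eqref{spread} is also true if $e$ lies on the axis. So it holds for every edge $e=uv$ such that the axis meets the half of $T\setminus e$ containing $u$. Every axis meets one of the two halves, and hence $\tau_xp_x\ell_u=p_{x^*}\ell_v$ for all $\ell$ and $e$. It follows that the number
\[
b_e(\ell,m)=b(p_x\ell_u,p_xm_u)
\]
does not depend on which end of $e$ is called $u$.

For hyperbolic lifts $\ell$ and $m$, choose a finite subtree $T_0\subset T$ that meets both axes, and put
\begin{equation}\label{wzero}
w_0(\ell,m)=\sum_{v\in T_0}b(\ell_v,m_v)-\sum_{e\subset T_0}b_e(\ell,m).
\end{equation}
If we add to $T_0$ an edge $e$ with a new vertex $v$, then the two new terms cancel by~\eqref{spread}. So $w_0$ does not depend on $T_0$. It is symmetric and $H$-invariant, and it has bounded denominators. Taking $T_0$ to be one vertex, we get $w_0(\ell,\ell)=c_i$ for $\ell\in\LL_i$.

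Let us check~\eqref{balance} for $s=\wt S_x$, where $x=(u,e)$. Choose $T_0$ that contains $u$ and meets the axis of $m$. For the lifts $\ell$ whose axes contain $u$, formula~\eqref{spread} expresses each $\ell_v$ as the image of $\ell_u$ under a homomorphism that does not depend on $\ell$. So for these $\ell$ we have $w_0(\ell,m)=\Phi(\ell_u)$, with one homomorphism $\Phi:Q\to\Q$. Therefore
\[
\sum_\ell(\wt S_x\cdot\ell)\,w_0(\ell,m)=\Phi(r_x)=0 .
\]
Since $\Sp$ is complete, \eqref{balance} holds for all $s$.

The monodromy acts on the hyperbolic lifts through a finite group $A$, and this action commutes with that of $G$. Let $w$ be the average of $w_0$ over $(G/H)\times A$. Averaging preserves~\eqref{balance} and the diagonal values, and the denominators remain bounded.

Finally, for an elliptic lift $\ell\in\LL_i$ put $w(\ell,\ell)=c_i$, and put $w(\ell,m)=w(m,\ell)=0$ for $m\ne\ell$. Since $s\cdot\ell=0$ for all $s$ and all elliptic $\ell$, the weight $w$ is balanced. This proves Theorem~\ref{technical}, and with it Theorem~\ref{main}.\qed

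\section{Proofs of Theorems~\ref{links} and~\ref{knots}}\label{proofframings}

\begin{emf}{\em Proof of Theorem~\ref{links}.\/}
Let $M$ be compact, and let $L_*$ be a link that is taut with respect to the system of Theorem~\ref{technical}. By Lemma~\ref{bulb} and~\eqref{equal}, $L_*$ with any framing is isotopic to $L_*^k$ for all $k\in2\Lambda(\CC)$. For noncompact $M$ we use that $\Lambda(\CC)=\Lambda(\CC_j)$ for large $j$, in the notation of Section~\ref{proofmain}. So {\bf 1} implies {\bf 2}, with one link for all $k$. Clearly {\bf 2} implies {\bf 3}.

Suppose that {\bf 3} holds. The core of the $i$-th component of the concordance closes up to a map of a torus to $M\times S^1$. This torus has self-intersection number $\pm k_i$, and the intersection form of $M\times S^1$ is even. So $k\in2\Z^n$. By Theorem~\ref{main}, $c\cdot k=0$ for all $c$ orthogonal to $\Lambda(\CC)$. Since $\Z^n/\Lambda(\CC)$ is torsion free, we get {\bf 1}.

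Suppose that {\bf 4} holds for some $L$. A trivialization of $TM$ assigns to each framed component an element of $\pi_1(SO(3))=\Z/2$. This is an invariant of order zero that changes with every twist. So $k\in2\Z^n$, and Theorem~\ref{main} gives {\bf 1} as before.

Finally let $k\in2\Lambda(\CC)$, and let $\varphi$ have order $\le1$. The difference $\varphi(L^k)-\varphi(L)$ is a signed sum of jumps at kinks, so it is not affected by crossing changes in $L$. Crossing changes and isotopies turn any $L$ in $\CC$ into $L_*$ with some framing, and there the difference is zero. So {\bf 1} implies {\bf 4} for every $L$.\qed
\end{emf}

\begin{emf}{\em Proof of Theorem~\ref{knots}.\/}
In case {\bf 1} we have $\Lambda(\CC)=0$, and Theorem~\ref{main} applies with $c=1$.

In case {\bf 2} we have $\Lambda(\CC)=\Z$. So the slope must vanish, and by Theorem~\ref{links} the knots $K^i$ and $K^j$ are not concordant when $i-j$ is odd.

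Let $J$ be a knot homotopic to $K$ that crosses a sphere $S$ once. Then $K$ is smoothly concordant to $J$. This is the concordance light bulb theorem~\cite{FNOP,DNPR,Yil}, and we recall how it follows from Norman's trick~\cite{Nor}. Take a generically immersed annulus from $K$ to $J$ in $M\times[0,1]$ that equals $J\times[\frac12,1]$ in the upper half. The spheres $S\times\{t\}$, $\frac12<t<1$, are disjoint, and each meets the annulus once. Assign a different sphere to each double point. Tube one sheet at the double point into this sphere, along an arc in the annulus that starts in the other sheet. If the arcs are chosen disjoint, the result is an embedded annulus.

The framing of $K$ extends over this annulus and gives a framing of $J$. Then $K^i$ is framed concordant to $J^i$ for all $i$, and $J^i$ is isotopic to $J^{i+2}$ by Lemma~\ref{bulb}.\qed
\end{emf}

\section{Proof of Theorem~\ref{examples}}\label{proofexamples}

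\begin{emf}{\em Proof of statement {\bf 1}.\/}
If a knot crosses a sphere once, then a regular neighborhood of their union is a punctured $S^1\times S^2$. So the knot generates a free factor of $\pi_1(M)$. In our case the quotient of $\pi_1(M)$ by its normal closure would then be cyclic. But $\langle a,t\mid at^pa^{-1}=t\rangle$ is not Abelian. Hence $\Lambda(\CC)=0$, and affine self-linking numbers of slope one exist.

Let $\varphi$ be any of them. Its jump at a singular knot does not depend on the framing and is not affected by other crossing changes. So the jump depends only on the homotopy class of the singular knot. It equals $2$ when one of the loops is contractible.

Cut $M$ along the spheres $S_a$ and $S_t$ dual to $a$ and $t$. The resulting piece $P$ is simply connected. A taut knot $K$ is cut into arcs $u_0,y_0,\dots,y_p,u_1$, which alternate with the letters of the word:
\[
u_0\ \ a\ \ y_0\ \ t\ \ y_1\ \ t\ \cdots\ t\ \ y_p\ \ a^{-1}\ \ u_1\ \ t^{-1}.
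\]
For two arcs $\xi$ and $\eta$, let $D(\xi,\eta)$ be the jump of $\varphi$ at a double point where they meet inside $P$. This is well defined and symmetric, and $D(\xi,\xi)=2$.

Let $x$ be a boundary sphere of $P$, and let $\epsilon(x,\eta)$ be its intersection number with $\eta$. Consider a generic loop of immersions in which the interior of $\xi$ moves inside $P$ and sweeps once over the class of $x$. The algebraic number of its passages through an arc $\eta\ne\xi$ is $\epsilon(x,\eta)$. All passages of $\xi$ through itself have a contractible loop. Carry a framing along this loop and compare the values of $\varphi$ at its ends. We find that $\sum_\eta\epsilon(x,\eta)D(\xi,\eta)$ is an integer that does not depend on $\varphi$. For the invariant given by a balanced weight this integer is zero, by~\eqref{balance}. So it is zero for every $\varphi$.

On one side of $S_a$ the arc $u_0$ ends and the arc $u_1$ starts. On one side of $S_t$ the arcs $y_0,\dots,y_{p-1}$ end and $u_0$ starts. Thus
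\[
D(u_0,y_j)=D(u_1,y_j)\quad(0\le j\le p),\qquad 2=D(u_0,u_0)=\sum_{j=0}^{p-1}D(u_0,y_j).
\]
Pushing a double point through $S_t$ gives $D(u_0,y_j)=D(u_1,y_{j+1})$ for $0\le j<p$. So all the $D(u_0,y_j)$ are equal, and their common value is $2/p$.\qed
\end{emf}

\begin{emf}{\em Proof of statement {\bf 2}.\/}
Let the first component of $L$ be $S^1\times\{\mathrm{pt}\}$, and let the second be the Whitehead curve in the complementary solid torus. The second component is contractible. So $\Lambda(\CC)=\Z\ee_1$, and only the vectors $k=j\ee_1$ need to be considered.

Surgery on the first component with any framing gives $S^3$, and the second component becomes a twisted Whitehead double of the unknot. Frame $L$ so that this double is untwisted, and hence trivial. Then $L^{j\ee_1}$ and $L^{-j\ee_1}$ give knots whose determinants are $|4j+1|$ and $|4j-1|$, in some order.

Suppose that $L$ is framed concordant to $L^{j\ee_1}$ with $j\ne0$. Twisting the framing of the concordance shows that $L$ is also concordant to $L^{-j\ee_1}$. Surgery along the first annulus of either concordance gives a homology cobordism from $S^3$ to itself, and it contains the second annulus. So both twisted doubles bound locally flat discs in homology balls. By the argument of Fox and Milnor~\cite{FM}, the determinant of such a knot is a square. But $4|j|-1$ is not a square.\qed
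\end{emf}

\end{document}
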